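\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Core Stability in Hedonic Games with Few Agent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a hedonic game with agent types, agents of the same type are interchangeable. For a constant number of types, the existence of a Nash stable or individually stable outcome of a hedonic diversity game can be decided in polynomial time, but the corresponding question for the core has remained open. We settle this question. On the positive side, we show that if $n$ agents of $\tau$ types have strict preferences, then every core stable outcome contains only $O(\tau\log n)$ different kinds of coalitions. This gives an $n^{O(\tau^2\log n)}$ algorithm for deciding whether the core is non-empty. For anonymous games, we obtain the same running time even with ties. On the negative side, the Exponential Time Hypothesis rules out time $n^{o(\log n)}$ for strict preferences, already for diversity games with two types and for anonymous games with seven types. Under this hypothesis, these problems are therefore neither in P nor NP-hard. With ties, the problem for diversity games is NP-complete for two types.
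\end{abstract}

\section{Introduction}
Dana runs a summer school whose participants, biologists and statisticians, have to form project teams. A team may have any size, and participants care only about the share of statisticians in their team. Dana asks everyone to rank the possible shares, as she wants to make sure that no group of participants will walk out and start a team of its own. When the forms come back, she is relieved: all biologists have handed in the same ranking, and so have all statisticians. Surely a problem that is described by two lists cannot be difficult.

Her colleague Emil recognizes a \emph{hedonic diversity game}, and tells her that she is looking for an outcome in the \emph{core}. Deciding whether there is one is NP-complete \cite{BEI19}, as it is for \emph{anonymous games}, where agents care only about the size of their coalition \cite{Bal04}. However, the hardness proofs use many different rankings. Emil also knows a method that exploits repetition. Boehmer and Elkind \cite{BE20} describe an assignment of agents to rooms by counting, for each type of agent and each composition of a room, how many such agents live in such rooms. A composition blocks exactly when certain sums of these counters reach the numbers of agents that it needs. If rooms are small, there are few counters, and integer programming finds a stable assignment.

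Unfortunately, Dana's teams need not be small. For deviations by single agents this does no harm: the parameterized classification of Ganian et al.\ \cite{GHKSS23} shows that Nash stability and individual stability are tractable whenever the numbers of colors and types are constant. That classification leaves out the core. To the best of our knowledge, it has been open whether a constant number of types makes the core tractable, for diversity games as well as for anonymous games. In this paper, we show that it does not, and we determine how much it helps.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & Core, strict preferences & Core, ties allowed & Strong core\\
\midrule
Anonymous games & $n^{\Theta(\log n)}$, 7 types (\ref{th:strict}, \ref{th:anonlb}) & $n^{\Theta(\log n)}$, 7 types (\ref{th:anon}, \ref{th:anonlb}) & P (\ref{pr:strong})\\
Diversity games & $n^{\Theta(\log n)}$, 2 types (\ref{th:strict}, \ref{th:eth}) & NPc, 2 types (\ref{th:np}) & P (\ref{pr:strong})\\
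Type-based games & $n^{\Theta(\log n)}$, 2 types (\ref{th:strict}, \ref{th:eth}) & NPc, 2 types (\ref{th:np}) & P (\ref{pr:strong})\\
Roommate diversity & $n^{\Theta(\log n)}$, 8 types (\ref{th:strict}, \ref{co:room}) & \textbf{?} & P (\ref{pr:strong})\\
\bottomrule
\end{tabular}
\caption{Complexity of deciding whether a stable outcome exists. The upper bounds hold for every constant number of types. The lower bounds hold for the number of types shown, and those of the form $n^{\Omega(\log n)}$ assume the Exponential Time Hypothesis. Parentheses refer to the corresponding statements.}
\label{tab}
\end{table}

\medskip\noindent\textbf{\textit{Our Contribution}\ }
We start from the counters of Boehmer and Elkind, and apply their blocking condition to the compositions that the outcome \emph{itself uses}. Such a composition must not be able to recruit a second copy of itself from among the agents who are worse off. This forces certain sums of counters to double from one composition to the next. For strict preferences, it follows that only logarithmically many counters are non-zero, so integer programming remains applicable when coalitions are large. The argument covers every hedonic game in which preferences depend only on the numbers of agents of each type. For anonymous games, an exchange argument extends the algorithmic result to preferences with ties.

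We then show that the resulting running time $n^{O(\log n)}$ is optimal under the Exponential Time Hypothesis (ETH), up to the constant in the exponent. For diversity games, this holds already in Dana's situation, where all red agents share one strict order and all blue agents share another. If each of the two orders may have a tie at the top, the problem becomes NP-complete. Two is the smallest possible number here: if all agents share one order, repeatedly forming the best available coalition gives a core stable outcome. Table~\ref{tab} summarizes our results.

\medskip\noindent\textbf{\textit{Related Work}\ }
Hedonic games, including anonymous ones, were studied by Banerjee et al.\ \cite{BKS01} and by Bogomolnaia and Jackson \cite{BJ02}. Diversity games are due to Bredereck et al.\ \cite{BEI19}. The works closest to ours are \cite{BE20} and \cite{GHKSS23}. From \cite{BE20} we take the counters, the integer program built on them, and the padding argument in Corollary~\ref{co:room}. The parameter of that paper is the room size, and it does not consider few types with large coalitions.

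Agent types have led to efficient algorithms for games with transferable utility \cite{SAK10} and for stable matchings \cite{MR20}. Koana and Kumabe \cite{KK26} recently proved that high-multiplicity bin packing is fixed-parameter tractable in the number of item sizes. Our structural result resembles the logarithmic support bounds of Eisenbrand and Shmonin \cite{ES06}. Their bounds hold for some solution, whereas ours holds for every core stable outcome. It can also be read as a weak form of the equal treatment property of the core \cite{DS63,KW82}.

Natural problems of quasi-polynomial complexity were investigated by Papadimitriou and Yannakakis \cite{PY96}. Liu \cite{Liu26} recently proved a lower bound of this kind for approximate Nash equilibria of non-cooperative anonymous games, which is a different problem from ours. Our reductions use two standard devices: splitting the vertices of a graph into groups \cite[Chapter~14]{CFK15}, and attaching a small game with an empty core (see, e.g., \cite{Bal04,PE15}).

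\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$, and logarithms are to base two. The following model covers all games in Table~\ref{tab}.

\begin{definition}
A \emph{club game} has $n$ agents, divided into $\tau$ \emph{types}. Type $t$ has $n_t\ge1$ agents and one of $\gamma\le\tau$ \emph{colors}, and $T_g$ is the set of types of color $g$. The game also has a set of \emph{clubs}. A club is a non-zero vector $c\in\mathbb Z_{\ge0}^\gamma$, which \emph{demands} $c_g$ agents of color $g$, and at most $n$ agents in total. Each type $t$ has a weak order $\succsim_t$ over the clubs. An \emph{outcome} is a partition of the agents into coalitions whose color counts are clubs.
\end{definition}

We let $s$ be the largest total demand of a club, and assume $s\ge2$. Preferences are \emph{strict} if no type is indifferent between two clubs that both demand its color. The orders are given as explicit lists. We are interested in four special cases.
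\begin{itemize}
\item In an \emph{anonymous game}, $\gamma=1$ and the clubs are the sizes $1,\dots,n$.
\item In a \emph{type-based game}, $\gamma=\tau$ and every non-zero vector of type counts is a club.
\item In a \emph{diversity game}, agents rank the proportions of the colors. If the color counts of a coalition have a common divisor, it can be split into smaller coalitions with the same proportions. Thus, we may take the clubs to be the vectors whose entries have greatest common divisor one.
\item In the \emph{roommate diversity problem} \cite{BE20}, $\gamma=2$ and the clubs are the vectors $(j,s-j)$.
\end{itemize}

A coalition \emph{blocks} an outcome if its color counts form a club that all its members strictly prefer to their current clubs. It \emph{weakly blocks} if all members weakly prefer this club and one does so strictly. An outcome is \emph{core stable} if no coalition blocks it, and \emph{strongly core stable} if no coalition weakly blocks it.

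Following \cite{BE20}, let $x_{t,c}$ be the number of agents of type $t$ in coalitions with color counts $c$. The number of agents of type $t$ who strictly prefer $c$ to their current club is then
\[
f_t(c)=\sum_{c'\prec_t c}x_{t,c'} .
\]
There is a blocking coalition with color counts $c$ if and only if
\begin{equation}\label{eq:block}
\sum_{t\in T_g}f_t(c)\ge c_g\qquad\text{for every color } g .
\end{equation}
In this case we say that $c$ blocks. In particular, core stability can be verified in polynomial time.

We use two known facts. First, an integer linear program (ILP) with $p$ variables can be solved in time $p^{O(p)}$ times a polynomial in its length \cite{Len83,Kan87}. Second, under ETH, \textsc{3-Coloring} cannot be solved in time $2^{o(\nu)}$ on graphs with $\nu$ vertices \cite{IPZ01}.

\section{The Structure Of Core Stable Outcomes}
Fix a core stable outcome, and let $c$ be a club that it uses. A type $t$ is a \emph{witness} for $c$ if
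\[
f_t(c)<x_{t,c}\qquad\text{and}\qquad f_t(c)<s .
\]
A witness exists. Indeed, $c$ does not block, so some color $g$ satisfies
\[
\sum_{t\in T_g}f_t(c)<c_g\le\sum_{t\in T_g}x_{t,c},
\]
and $c_g\le s$. Choose one witness $t$ for each used club $c$. The \emph{anchor} of $c$ is the pair consisting of $t$ and the indifference class of $c$ in $\succsim_t$. Throughout, we put $L=\tau(\lfloor\log s\rfloor+1)$.

\begin{theorem}\label{th:support}
A core stable outcome of a club game has at most $L$ distinct anchors. If preferences are strict, it uses at most $L$ distinct clubs.
\end{theorem}
\begin{proof}
Fix a type $t$, and take one club for each anchor with witness $t$. Order these clubs as $c^1\prec_t\dots\prec_t c^q$. An agent of type $t$ whose club is $c^i$ or worse strictly prefers $c^{i+1}$. Hence
\[
f_t(c^{i+1})\ge f_t(c^i)+x_{t,c^i}\ge 2f_t(c^i)+1 .
\]
It follows that $2^{q-1}-1\le f_t(c^q)\le s-1$, so $q\le\lfloor\log s\rfloor+1$. Summing over the types proves the first claim. A club contains an agent of its witness type, and therefore demands the color of that type. For strict preferences, distinct clubs thus have distinct anchors.
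\end{proof}

The bound is attained. Take $2^k-1$ agents of one type and the clubs $1,2,4,\dots,2^{k-1}$, with larger clubs preferred. A core stable outcome must use each club once. A disjoint union of $\tau$ such games, in different colors, uses exactly $L$ clubs.

\section{Algorithms}
\subsection{Strict Preferences}
By Theorem~\ref{th:support}, the ILP of \cite{BE20} needs variables for only $L$ clubs. The remaining clubs still impose stability constraints, and we deal with these by guessing the small counters.

\begin{theorem}\label{th:strict}
Given a club game $I$ with strict preferences, we can find a core stable outcome, or determine that none exists, in time $2^{O(\tau^2\log s\,\log(\tau s))}|I|^{O(1)}$. In particular, time $n^{O(\tau^2\log n)}$ suffices.
\end{theorem}
\begin{proof}
We guess a set $U$ of at most $L$ clubs that contains all clubs used. For each type $t$ and each $c\in U$, we also guess $\xi_{t,c}=\min\{x_{t,c},s\}$. There are fewer than $(s+1)^\tau$ clubs, so there are at most $(s+1)^{2\tau L}$ guesses.

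No demand exceeds $s$. Hence replacing each $x_{t,c}$ by $\xi_{t,c}$ does not change whether \eqref{eq:block} holds, for any club. We discard the guess if some club blocks. Otherwise, we look for non-negative integers $x_{t,c}$ and $y_c$, for $c\in U$, such that
\begin{align*}
&\textstyle\sum_{c\in U}x_{t,c}=n_t &&\text{for every type } t,\\
&\textstyle\sum_{t\in T_g}x_{t,c}=c_g\,y_c &&\text{for every color } g \text{ and every } c\in U,\\
&x_{t,c}=\xi_{t,c} &&\text{if } \xi_{t,c}<s,\\
&x_{t,c}\ge s &&\text{if } \xi_{t,c}=s .
\end{align*}
The first two lines say that the counters describe an outcome with $y_c$ copies of $c$. The last two say that this outcome agrees with the guess, so it is core stable. Conversely, by Theorem~\ref{th:support}, every core stable outcome solves the ILP of some guess that is not discarded. Each ILP has at most $(\tau+1)L$ variables, which gives the running time.
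\end{proof}

\subsection{Anonymous Games With Ties}
With ties, many clubs can share an anchor. If there is only one color, however, any two agents can trade places, and this restores enough structure.

We use the following subroutine. Suppose that we are given a vector $z$ of type counts and an indifference class $I_t$ for each type $t$. We ask whether agents with counts $z$ can be partitioned so that every agent of type $t$ is in a club from $I_t$. Call a vector $w$ of type counts \emph{admissible} if its color counts form a club that lies in $I_t$ for all $t$ with $w_t>0$. The question is whether $z$ is a sum of admissible vectors. Dynamic programming over the vectors $z'\le z$ answers it in time $n^{O(\tau)}$.

\begin{theorem}\label{th:anon}
Given an anonymous game, possibly with ties, we can find a core stable outcome, or determine that none exists, in time $n^{O(\tau^2\log n)}$.
\end{theorem}
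\begin{proof}
If no agent becomes worse off, then no value $f_t(c)$ increases. Thus, a Pareto improvement of a core stable outcome is core stable. If the core is non-empty, it therefore contains a Pareto optimal outcome. Fix such an outcome, and divide its coalitions into at most $L$ \emph{groups} according to their anchors.

Consider a group with witness $t$, and an agent $i$ in one of its coalitions, of size $c$. Suppose that $i$ strictly prefers another size $c'$ that occurs in the group. Since $x_{t,c'}>0$, some coalition of size $c'$ contains an agent of type $t$. This agent is indifferent between $c$ and $c'$, so swapping her with $i$ is a Pareto improvement, a contradiction. Consequently, within a group, all agents of the same type are in sizes from a single indifference class, namely the best class that occurs in the group.

The algorithm guesses this class and the number of agents, for each group and each type. There are $n^{O(\tau L)}$ guesses. A guess determines all values $f_t(c)$. We check that the numbers add up to $n_t$ for each type, that no size blocks, and, using the subroutine, that each group can be partitioned as guessed. A guess that passes these checks gives a core stable outcome, and the guess describing the outcome fixed above passes them.
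\end{proof}

\subsection{Strong Core Stability}
For comparison, the strong core is easy, by the classical equal treatment argument \cite{DS63}.

\begin{proposition}\label{pr:strong}
We can decide whether a club game has a strongly core stable outcome in time $n^{O(\tau^2)}$.
\end{proposition}
\begin{proof}
If an agent is strictly worse off than another agent of her type, then replacing the latter by the former gives a weakly blocking coalition. Hence a strongly core stable outcome places all agents of type $t$ in a single indifference class $I_t$. We guess these classes. They determine whether a weakly blocking coalition exists, which we check by enumerating all vectors of type counts. We then run the subroutine with $z=(n_t)_t$.
\end{proof}

\section{Hardness For Diversity Games With Two Types}
In this section there are two colors, red and blue, with one type each. We would like to impose constraints by means of clubs that can block but cannot be formed. We first show how to simulate such clubs.

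\subsection{Test Games}
\begin{definition}
A \emph{test game} has $N_R$ red agents, $N_B$ blue agents, and a list of $m$ clubs. Each club has a non-zero demand $(r,b)$ and is either \emph{real} or a \emph{test}. Different clubs may have the same demand. Each color has a weak order over the list, and prefers every club to being alone. A multiset of clubs \emph{fits} if its total demand is at most $(N_R,N_B)$, and the agents that it does not use are alone. A club $c$ with demand $(r,b)$, real or not, \emph{blocks} the multiset if $f_R(c)\ge r$ and $f_B(c)\ge b$. A \emph{stable outcome} is a multiset of real clubs that fits and is not blocked.
\end{definition}

Here $f_R(c)$ equals $N_R$ minus the red demand of the formed clubs that red weakly prefers to $c$, and $f_B(c)$ is defined likewise. We put $N=N_R+N_B$ and measure the size of a test game by $N+m$. A club that does not fit by itself can neither form nor block, so we assume that there is none. When we give no position for a club in the order of a color that it does not demand, any position will do.

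\begin{lemma}\label{le:scale}
Let $M,\Delta_R,\Delta_B$ be positive integers with $(N+1)\Delta_g<M$ for both colors $g$. Replace $N_g$ by $MN_g+(N+1)\Delta_g$. Replace each demand $d$ for color $g$ by $Md+u$, where the integer \emph{offset} $0\le u\le\Delta_g$ may depend on the club. Then the same multisets fit as before, and each of them is blocked by the same clubs as before.
\end{lemma}
\begin{proof}
A multiset that fits afterwards also fits before, because $(N+1)\Delta_g<M$. A multiset that fits before has at most $N$ clubs. Its offsets for color $g$ thus add up to at most $N\Delta_g$, and it fits afterwards. For such a multiset, the new value of $f_g(c)$ is $Mf_g(c)+e$ with $\Delta_g\le e<M$. This is at least $Md+u$ if and only if $f_g(c)\ge d$.
\end{proof}

\begin{lemma}\label{le:tests}
Given a test game, we can construct in polynomial time a test game in which all clubs are real, and which has a stable outcome if and only if the given game does. The construction adds no ties.
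\end{lemma}
\begin{proof}
\textbf{Construction:} First append real clubs with demands $(1,0)$ and $(0,1)$ to the bottom of both orders. This does not affect the existence of a stable outcome, since these clubs take over the role of being alone. A multiset that they do not block leaves nobody alone.

Next, apply Lemma~\ref{le:scale} with $\Delta_R=2$, $\Delta_B=3$ and $M=3N+4$. Tests get the offsets $(2,3)$, and real clubs get $(0,0)$. Declare all resulting clubs real, and call them \emph{main} clubs.

Finally, let $\sigma=N+1$, and append the following \emph{low} clubs below the main clubs. The first has demand $(2\sigma,3\sigma)$ and is called the \emph{sink}. It is followed, for $j=\sigma-1,\dots,1$ in this order, by a triple of clubs
\[
X_j=(2j,1),\qquad Y_j=(1,3j-1),\qquad Z_j=(1,3j-1).
\]
Within a triple, red has the order $Z_j\succ X_j\succ Y_j$, and blue has $Y_j\succ Z_j\succ X_j$.

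\textbf{Correctness:} ($\Rightarrow$) Take a stable outcome that leaves nobody alone. Its scaled version leaves exactly $(2\sigma,3\sigma)$ agents, whom we put in the sink. No main club blocks, by Lemma~\ref{le:scale}. No low club blocks, because no agent is below the sink.

($\Leftarrow$) Take a stable outcome of the new game. Let $\mathcal M$ be its multiset of main clubs, and let $q\le N$ be the number of former tests in $\mathcal M$. By Lemma~\ref{le:scale}, $\mathcal M$ fits and is not blocked in the unscaled game, so it leaves nobody alone there. Hence exactly $(2j,3j)$ agents are outside the main clubs, where $j=\sigma-q\ge1$.

Suppose that $q>0$. These agents then cannot form the sink or a club from a triple with index above $j$. They can form at most one club from triple $j$, since $X_j$ takes all $2j$ red agents and $2(3j-1)>3j$. There are four cases.
\begin{itemize}
\item If no club of triple $j$ is formed, then $X_j$ blocks.
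\item If $X_j$ is formed, then $Z_j$ blocks, using a red agent from $X_j$ and the other $3j-1$ blue agents.
\item If $Z_j$ is formed, then $Y_j$ blocks, using the blue agents from $Z_j$ and one of the other $2j-1$ red agents.
\item If $Y_j$ is formed, then $X_j$ blocks, using all $2j$ red agents and the remaining blue agent.
\end{itemize}
Thus $q=0$, and $\mathcal M$ is a stable outcome of the unscaled game.
\end{proof}

\begin{lemma}\label{le:hdg}
Given a test game, we can construct in polynomial time a diversity game with one red type and one blue type whose core is non-empty if and only if the test game has a stable outcome. The construction adds no ties. The same holds for type-based games with two types.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:tests}, we may assume that all clubs are real. We apply Lemma~\ref{le:scale} with $\Delta_R=\Delta_B=\Delta$ and $M=(N+2)\Delta$, so as to make the demands pairwise distinct pairs of coprime positive integers.

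Let $A=(N+2)^2\Delta$, and choose $\Delta\ge m$ such that $\Delta>2\sqrt A\,(1+\log A)$. Some $\Delta=O((N+m)^4)$ has this property. Give the $i$-th club the red offset $i$. The red demands are then distinct and lie in $[A]$. Consider one of them, say $a$, and let $\omega\le\log a$ be its number of prime divisors. By inclusion--exclusion, any $\Delta$ consecutive integers include at least
\[
\Delta\prod_{p\mid a}\Bigl(1-\frac1p\Bigr)-2^\omega\ \ge\ \frac{\Delta}{\omega+1}-2\sqrt a\ >\ 0
\]
integers coprime to $a$. Here we used that $a$ has at least $2^\omega$ and at most $2\sqrt a$ divisors. Hence we can find a blue offset in $[\Delta]$ that makes the two demands coprime.

The clubs now have distinct red fractions, all strictly between $0$ and $1$. In the diversity game, each color ranks these fractions as it ranks the clubs. Next comes the fraction of being alone, and then all other fractions in an arbitrary strict order. In a core stable outcome nobody is worse off than alone, so each coalition splits into copies of a listed club or into singletons. Only listed fractions can block an outcome of this form, and a listed fraction blocks if and only if its club does. This proves the equivalence. For a type-based game, we rank the demand vectors themselves and put all unlisted vectors below being alone.
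\end{proof}

\subsection{Preferences With Ties}
\begin{theorem}\label{th:np}
It is NP-complete to decide whether a diversity game with two colors has a core stable outcome. This holds even if all agents of the same color have the same order, and each of the two orders is strict apart from one tie at the top. The same is true for type-based games with two types.
\end{theorem}
\begin{proof}
Membership in NP follows from \eqref{eq:block}. For hardness, we reduce from the NP-complete problem \textsc{Balanced Complete Bipartite Subgraph} \cite[GT24]{GJ79}. We are given a bipartite graph, both sides of which are numbered by $[k]$, and an integer $K\in[k]$. The question is whether there are $K$ left vertices and $K$ right vertices that are joined by all possible edges. By Lemma~\ref{le:hdg}, it suffices to construct a test game.

\textbf{Construction:} Let $H=4k^2$ and $W=\sum_{i\in[k]}2i-K$. Each color has $k+kH+W$ agents. For each $u\in[2k]$, there are real clubs
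\[
P_u=(1,H+u),\qquad P'_u=(H+u,1).
\]
Red ranks all clubs $P'_u$ in a tie at the top, followed by $P_{2k}\succ\dots\succ P_1$. Blue ranks all clubs $P_u$ in a tie at the top, followed by $P'_{2k}\succ\dots\succ P'_1$. We insert the following tests. Tests that fall between the same two real clubs are put in an arbitrary strict order.
\begin{itemize}
\item For each $i\in[k]$, there is a test with demand $(i,0)$, which red ranks just above $P_{2i-2}$. For $i=1$, red ranks it below $P_1$. Symmetrically, there is a test with demand $(0,i)$ for blue.
\item For each non-adjacent pair of a left vertex $i$ and a right vertex $j$, there is a test with demand $(i,j)$. Red ranks it just above $P_{2i-1}$, and blue ranks it just above $P'_{2j-1}$.
\end{itemize}

\textbf{Correctness:} ($\Rightarrow$) Take a complete bipartite subgraph with $K$ vertices on each side. For each left vertex $i$, form $P_{2i-1}$ if $i$ is in the subgraph, and $P_{2i}$ otherwise. Do the same for the right vertices with the clubs $P'_u$. This uses all agents. Only $k<H$ agents of each color are outside their top class, so no real club blocks. The test $(i,0)$ has $f_R=i-1$ and does not block, and the same goes for $(0,i)$. A test $(i,j)$ has $f_R\ge i$ only if $i$ is in the subgraph, and $f_B\ge j$ only if $j$ is. Since $i$ and $j$ are not adjacent, it does not block.

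($\Leftarrow$) Take a stable outcome. The tests $(1,0)$ and $(0,1)$ ensure that nobody is alone. Each color has fewer than $(k+1)H$ agents, so at most $k$ clubs $P_u$ and at most $k$ clubs $P'_u$ are formed. With fewer than $k$ clubs $P'_u$, at most $k+(k-1)(H+2k)<kH$ red agents would be used. By this and the symmetric argument, exactly $k$ clubs of each kind are formed.

Let $u_1\le\dots\le u_k$ be the indices of the formed clubs $P_u$. Counting blue agents gives $\sum_i u_i=W$. The test $(i,0)$ does not block, so $u_i\ge 2i-1$. By the choice of $W$, at least $K$ left vertices $i$ satisfy $u_i=2i-1$. In the same way, at least $K$ right vertices $j$ satisfy $u'_j=2j-1$, where the $u'_j$ are the sorted indices of the formed clubs $P'_u$. Any such $i$ and $j$ are adjacent, as otherwise the test $(i,j)$ would block.
\end{proof}

\subsection{Strict Preferences}
Our remaining reductions start from the following form of \textsc{3-Coloring}. Split the $\nu\ge2$ vertices of a graph into $k=\lceil\sqrt\nu\rceil$ groups of at most $k$ vertices. Let $D=3^k$, and map $[D]$ onto the set of colorings of each group. For $i\ne j$, call $(i,\alpha,j,\beta)$ a \emph{conflict} if coloring $\alpha$ of group $i$ and coloring $\beta$ of group $j$ together make some edge monochromatic. The graph is 3-colorable if and only if some $a\in[D]^k$ is \emph{conflict-free}, meaning that no $(i,a_i,j,a_j)$ is a conflict.

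Suppose that we can build an equivalent game with $n=2^{O(k)}$ agents in time $2^{O(k)}$. An $n^{o(\log n)}$ algorithm then solves \textsc{3-Coloring} in time $2^{o(k^2)}=2^{o(\nu)}$, which contradicts ETH.

\begin{theorem}\label{th:eth}
Assuming ETH, no algorithm decides in time $n^{o(\log n)}$ whether a diversity game with two colors has a core stable outcome. This holds even if all agents of the same color have the same strict order. The same is true for type-based games with two types.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:hdg}, it suffices to construct a test game of size $2^{O(k)}$ without ties. The idea is to store each value $a_i$ twice: in the rank of a formed club, and in the number of agents who are at or below that club. A single inequality on $f_R$ or on $f_B$ can then test whether $a_i$ \emph{equals} a given value.

\textbf{Construction:} There are $2k$ levels. Let $S_\ell=4D\cdot4^{2k-\ell}$ for $\ell\in[2k]$, and let $Q_\ell=S_{\ell+1}+\dots+S_{2k}$ for $0\le\ell\le2k$. For $\ell\ge1$ we have $Q_\ell<S_\ell/3$, and hence
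\begin{equation}\label{eq:gap}
Q_\ell+D<S_\ell-D .
\end{equation}
Each color has $Q_0$ agents. For each $\alpha\in[D]$, level $\ell$ contains a real club
\[
c^{\ell,\alpha}=\begin{cases}(S_\ell-\alpha,\ S_\ell+\alpha)&\text{if $\ell$ is odd},\\ (S_\ell+\alpha,\ S_\ell-\alpha)&\text{if $\ell$ is even}.\end{cases}
\]
Both colors prefer level $\ell$ to level $\ell+1$. Within a level, red prefers larger $\alpha$ and blue prefers smaller $\alpha$. We insert two kinds of tests, again without ties.
\begin{itemize}
\item For each $i\in[k]$, there are \emph{balance tests} with demands $(Q_{2i}+1,0)$ and $(0,Q_{2i}+1)$. They are ranked just below level $2i$.
\item For each conflict $(i,\alpha,j,\beta)$, there is a \emph{conflict test} with demand $(Q_{2i-1}+\alpha,\ Q_{2j-1}-\beta)$. Red ranks it just above $c^{2i,\alpha}$, and blue ranks it just above $c^{2j,\beta}$.
\end{itemize}

\textbf{Correctness:} For $a\in[D]^k$, let $\pi_a$ consist of the clubs $c^{2i-1,a_i}$ and $c^{2i,a_i}$ for all $i\in[k]$. In $\pi_a$, there are $(Q_{2i-1}+a_i,\ Q_{2i-1}-a_i)$ agents below level $2i-1$, and $(Q_{2i},Q_{2i})$ agents below level $2i$. The test of a conflict $(i,\alpha,j,\beta)$ therefore has
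\[
f_R=\begin{cases}Q_{2i-1}+a_i&\text{if } a_i\le\alpha,\\ Q_{2i}&\text{otherwise},\end{cases}
\qquad
f_B=\begin{cases}Q_{2j-1}-a_j&\text{if } a_j\ge\beta,\\ Q_{2j}&\text{otherwise}.\end{cases}
\]
As $Q_{2j}<Q_{2j-1}-D$, this test blocks $\pi_a$ if and only if $a_i=\alpha$ and $a_j=\beta$.

($\Rightarrow$) Let $a$ be conflict-free. Then no test blocks $\pi_a$. Consider a real club of level $\ell$. At least one color does not strictly prefer it to the club formed at level $\ell$. At most $Q_\ell+D$ agents of that color would gain from it, which is too few by \eqref{eq:gap}. Thus $\pi_a$ is stable.

($\Leftarrow$) We show that every stable outcome equals $\pi_a$ for some $a$, which must then be conflict-free. Suppose inductively that $(Q_{2i-2},Q_{2i-2})$ agents remain after the first $2i-2$ levels. They can form at most one club of level $2i-1$, since each such club has $2S_{2i-1}$ members and $Q_{2i-2}<2S_{2i-1}$. They form at least one, as otherwise $c^{2i-1,1}$ blocks. Call it $c^{2i-1,a_i}$. By the same count, the remaining agents form at most one club of level $2i$. They form at least one, as otherwise $c^{2i,a_i}$ blocks. Call it $c^{2i,\alpha}$. Now $(Q_{2i}+a_i-\alpha,\ Q_{2i}-a_i+\alpha)$ agents remain. Neither balance test blocks, so $\alpha=a_i$, which completes the induction.
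\end{proof}

\section{Hardness For Anonymous Games}
In an anonymous game, a size does not prescribe the types of the members of a coalition. We therefore need a separate construction, including a different way to keep tests from being formed.

\begin{theorem}\label{th:anonlb}
Assuming ETH, no algorithm decides in time $n^{o(\log n)}$ whether an anonymous game has a core stable outcome, even for strict preferences and seven types.
\end{theorem}
\begin{proof}
We use $k$, $D$ and the conflicts from the previous section. For each type we list only the sizes that it prefers to being alone. All other sizes come after size $1$, in an arbitrary strict order.

\textbf{Construction:} Let $S_\ell=100\cdot4^{k-\ell}$ for $\ell\in[k]$, and let $Q_\ell=S_{\ell+1}+\dots+S_k$ for $0\le\ell\le k$. Again $Q_\ell<S_\ell/3$ for $\ell\ge1$. There are four \emph{main} types $1,2,3,4$. They rank the following \emph{items}, each of which has a positive integer \emph{weight}. Tests that fall in the same place are put in an arbitrary strict order.
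\begin{itemize}
\item For $\ell\in[k]$ and $\alpha\in[D]$, the \emph{option} $c^{\ell,\alpha}$ has level $\ell$ and weight $4S_\ell$. All main types prefer level $\ell$ to level $\ell+1$. Within a level, types $1$ and $3$ prefer larger $\alpha$, and types $2$ and $4$ prefer smaller $\alpha$.
\item For $t\in[4]$ and $\ell\in[k-1]$, there is a \emph{balance test} of weight $Q_\ell+1$. Only type $t$ lists it, just below level $\ell$.
\item For each conflict $(i,\alpha,j,\beta)$, there is a \emph{conflict test} of weight $2Q_{i-1}+2Q_{j-1}-30$. Types $1$ and $2$ rank it just above $c^{i,\alpha}$, and types $3$ and $4$ rank it just above $c^{j,\beta}$.
\item The \emph{final test} has weight $1$. All main types rank it below all other items.
\end{itemize}
Let $m$ be the number of items, and put
\[
N=4Q_0,\qquad \sigma=(N+1)^2m,\qquad M=5\sigma,\qquad h=4\sigma-Nm .
\]
Give the options distinct offsets in $[m]$, and give the tests distinct offsets in $\{Nm+1,\dots,Nm+m\}$. An item of weight $w$ and offset $u$ stands for the size $Mw+u$. These sizes are distinct. Each main type has $MQ_0+\sigma$ agents, and lists the size $h+1$ below the final test. Note that $5<h+1<M$. The remaining three types are
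\[
X\ (\text{1 agent})\colon\ h+1\succ3\succ4,\qquad
Y\ (\text{2 agents})\colon\ 5\succ3,\qquad
Z\ (\text{3 agents})\colon\ 4\succ5 .
\]
The game has $2^{O(k)}$ agents and can be built in time $2^{O(k)}$.

\textbf{Correctness:} ($\Rightarrow$) Let $a$ be conflict-free. For each $\ell$, form $c^{\ell,a_\ell}$ from $MS_\ell$ agents of each main type, and use further agents of type $1$ for the offset. Between $h$ and $4\sigma$ main agents remain. Put $h$ of them together with $X$, and leave the other main agents alone. Let $Y$ and $Z$ form a coalition of size $5$.

Each main type has at most $MQ_\ell+\sigma$ agents below level $\ell$. Hence neither a balance test nor the final test blocks. An option of level $\ell$ is strictly preferred to $c^{\ell,a_\ell}$ by at most two types. It thus attracts at most
\[
2MQ_{\ell-1}+2MQ_\ell+4\sigma=M(2S_\ell+4Q_\ell)+4\sigma<4MS_\ell
\]
agents. For a conflict $(i,\alpha,j,\beta)$, we have $a_i\ne\alpha$ or $a_j\ne\beta$. Thus one of the four types prefers the option formed at level $i$ or $j$, whichever it compares with the test, to the test. The test therefore attracts at most $M(2Q_{i-1}+2Q_{j-1}-100)+4\sigma$ agents, which is too few. The size $h+1$ attracts at most $Nm<h$ agents. The size $4$ attracts only the three agents of type $Z$, and the sizes $3$ and $5$ attract nobody. Hence the outcome is core stable.

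($\Leftarrow$) Take a core stable outcome. Every agent is alone or in a size that she lists. We first claim that $X$ is in a coalition of size $h+1$. Otherwise, the only possible non-singleton coalitions containing agents of types $X$, $Y$ or $Z$ are $X\cup Y$, $Y\cup Z$ and $Z\cup X$, of sizes $3$, $5$ and $4$. At most one of them is formed. Each is blocked by the next one in this cyclic order, and $X\cup Y$ blocks if none is formed. This proves the claim.

Next, we show that no test is formed. Let $w$ be the total weight of the formed items, counted with multiplicity, and let $u$ be their total offset. There are $MN+4\sigma$ main agents and $4\sigma<M$, so $w\le N$. Thus at most $N$ items are formed, and $u\le\sigma$. Exactly $M(N-w)+4\sigma-u$ main agents are outside the items. If $w<N$, they include enough agents for the final test to block. Hence $w=N$. Since $h$ main agents are with $X$, we get $4\sigma-u\ge h$, that is, $u\le Nm$. Every test has a larger offset, so none is formed.

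Exactly one option of each level is formed. Indeed, suppose that this holds for the levels before $\ell$. Then the number of remaining main agents is between $4MQ_{\ell-1}+3\sigma$ and $4MQ_{\ell-1}+4\sigma$. This is too small for two options of level $\ell$, and large enough for one to block if none is formed. Let $c^{\ell,a_\ell}$ be the option formed at level $\ell$.

For $0\le\ell<k$, let $z_{t,\ell}$ be the number of agents of type $t$ outside the first $\ell$ levels. We have $\sum_t z_{t,\ell}\ge4MQ_\ell$. We also have $z_{t,\ell}\le M(Q_\ell+2)$, which is clear for $\ell=0$ and follows from the balance tests otherwise. Together, these give $z_{t,\ell}\ge M(Q_\ell-6)$. If $(i,a_i,j,a_j)$ were a conflict, its test would attract
\[
z_{1,i-1}+z_{2,i-1}+z_{3,j-1}+z_{4,j-1}\ge M(2Q_{i-1}+2Q_{j-1}-24)
\]
agents, and would block. Hence $a$ is conflict-free.
\end{proof}

The padding argument of \cite{BE20} carries this bound over to rooms. One type of padding agent is enough.

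\begin{corollary}\label{co:room}
Assuming ETH, no algorithm decides in time $n^{o(\log n)}$ whether an instance of the roommate diversity problem has a core stable outcome, even for strict preferences and eight types.
\end{corollary}
\begin{proof}
Take an anonymous game with $n$ agents, and set the room size to $n$. Color its agents red, and let them rank rooms with $j$ red agents as they rank the size $j$. Add $n^2$ blue agents with a common strict order in which the all-blue room is last. Every partition of the red agents extends to an outcome. Every outcome has $n+1$ rooms, so one of them is all blue, and its members are willing to join any room with a red agent. An all-blue room never blocks. Hence an outcome is core stable if and only if the induced partition of the red agents is. The new instance has $n^2+n$ agents and one more type, so Theorem~\ref{th:anonlb} applies.
\end{proof}

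An NP-hard problem with a quasi-polynomial algorithm would give such an algorithm for \textsc{3-Coloring}. Combining our upper and lower bounds, we obtain the following.

\begin{corollary}
Assuming ETH, each problem marked $n^{\Theta(\log n)}$ in Table~\ref{tab} is neither in P nor NP-hard, for the number of types shown.
\end{corollary}

\section{Conclusions And Future Directions}
We have shown that the core, unlike Nash stability and individual stability, does not become tractable when the number of agent types is constant. Few types do limit the variety of coalitions in a stable outcome. For strict preferences, and for anonymous games in general, this brings the running time down to $n^{O(\log n)}$, which is optimal under ETH. For diversity games with ties, two types suffice for NP-completeness.

Some cases remain open. Our lower bound for anonymous games uses seven types, and we do not know whether two are enough. For the roommate diversity problem with ties and a constant number of types, we have a quasi-polynomial lower bound, but neither a matching algorithm nor an NP-hardness proof. It would also be interesting to know whether the factor $\tau^2$ in our exponents can be reduced, and whether few types lead to polynomial-time algorithms when preferences are single-peaked.

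\end{document}
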